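\documentclass[prl,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Threshold of Magnon Condensation in a Dipolar Film of Arbitrary Thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the critical density of pumped magnons for Bose-Einstein condensation (BEC) in a perpendicularly magnetized ferromagnetic film. The ideal magnon gas is taken with its complete dipole-exchange spectrum, including all thickness modes and their hybridization. The threshold of an infinite film is finite at every thickness. In the high-population limit it is given by an exact formula without cutoffs, and the quantum correction is bounded explicitly. In thin films the dipolar field fixes the gap that previously had to be introduced by hand. In thick films the threshold tends from above to a bulk value, which at low fields is linear in the spectral gap. For YIG at 2.5 GHz this value is about half of the exchange-only estimate. A finite threshold survives in sufficiently thin films if the magnetization is tilted by less than $45^\circ$, and is absent at every thickness for larger tilts. For the number-conserving part of the interaction, the uniform condensate in the perpendicular film is the absolute energy minimum at any precession angle.
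\end{abstract}

\maketitle

\section{Introduction}

When magnons thermalize faster than they decay, pumping gives them a chemical potential $\mu$. Condensation begins when $\mu$ reaches the bottom of the spectrum \cite{KS}. The effect was observed in $^3$He-B \cite{HPD} and at room temperature in films of yttrium iron garnet (YIG) \cite{Demokritov}. The basic quantity of the theory is the density of magnons that must be added to reach this point.

Bunkov and Safonov \cite{BS} estimated this density from the highly populated part of the spectrum. For a ferromagnet with energies $\hbar(\omega_H+Dk^2)$ they obtained
\begin{equation}
n_{\rm ex}=\frac{k_BT}{4\pi\hbar}\,\frac{\omega_H^{1/2}}{D^{3/2}} .
\label{nex}
\end{equation}
For a perpendicularly magnetized film they kept one thickness mode and found the density per unit area
\begin{equation}
\frac{N_p}{A_s}\approx\frac{k_BT}{4\pi\hbar D}\ln\frac{\omega_H}{\Delta\omega}.
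\label{BSfilm}
\end{equation}
Here $\Delta\omega$ is a finite-size gap, set to $2\pi\times1$ Hz. These formulas correspond to deflection angles of $3.5^\circ$ in bulk YIG and $2.5^\circ$ in a $1\,\mu$m film. Later experiments on perpendicular films have been interpreted with these numbers \cite{droplet,Knyazev}.

Other calculations concern in-plane magnetization. They find no finite threshold in an infinite film \cite{Volovik,LSP}, use a parabolic model spectrum in a finite sample \cite{BL}, or treat the classical spin dynamics \cite{RK}. The dipole-exchange spectrum itself is well understood \cite{DW,KalSlav,LSNP}. It is also known that dipolar terms linear in $k$ can stabilize equilibrium order in two dimensions \cite{Maleev,Bruno,Peter}. To our knowledge the condensation threshold has not been calculated for the complete spectrum of a film.

In this paper we do so for perpendicular magnetization and any thickness. The main results are the exact formula (\ref{exact}) and the bounds (\ref{thick}) and (\ref{thin}). As in Ref.~\cite{BS}, the threshold refers to an ideal quasi-equilibrium gas at a fixed temperature.

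\section{BEC of a pumped Bose gas}

Let us first determine the error of the high-population approximation. Write $n_B(x)=(e^x-1)^{-1}$, let $\varepsilon_0$ be the bottom of the spectrum, and put $\alpha=\varepsilon_0/k_BT$. The critical pumped density is
\begin{equation}
n_c=\frac1{V_s}\sum_{\rm modes}\left[n_B\!\left(\frac{\varepsilon-\varepsilon_0}{k_BT}\right)-n_B\!\left(\frac{\varepsilon}{k_BT}\right)\right].
\label{nc}
\end{equation}
The sample is made infinite before $\mu\to\varepsilon_0$, so sums over wave vectors become integrals. Replacing $n_B(x)$ by $1/x$, with no upper cutoff, gives the high-population value $n_{\rm hp}$. The difference is governed by
\begin{equation}
\chi(x)=-\frac{d}{dx}\left[\frac1x-n_B(x)\right]=\frac1{x^2}-\frac1{4\sinh^2(x/2)} .
\end{equation}
This function is positive. It is also decreasing, because $\chi'<0$ is equivalent to Lazarevi\'c's inequality $\cosh u<(\sinh u/u)^3$ at $u=x/2$ \cite{Mitrinovic}. Each mode contributes to $n_{\rm hp}-n_c$ an integral of $\chi$ over an interval of length $\alpha$. Therefore, for any spectrum,
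\begin{equation}
0\le n_{\rm hp}-n_c\le\frac{\alpha}{V_s}\sum_{\rm modes}\chi\!\left(\frac{\varepsilon-\varepsilon_0}{k_BT}\right).
\label{error}
\end{equation}
We shall need $\int_0^\infty\chi\,dx=1/2$ and $\int_0^\infty x^{1/2}\chi\,dx=\frac12\sqrt\pi\,|\zeta(\frac12)|$. The second follows by parts from the standard integral $\int_0^\infty x^{s-1}[n_B(x)-1/x]\,dx=\Gamma(s)\zeta(s)$, $0<s<1$.

\section{BEC of magnons in the bulk}

\subsection{BEC in a dipolar ferromagnet}

Let $\omega_H=\gamma H_i$, where $H_i$ is the internal field, and let $\omega_M=4\pi\gamma M_s$. We measure frequencies in units of $\omega_H$ and lengths in units of $l=(D/\omega_H)^{1/2}$, and put $\rho=\omega_M/\omega_H$. A wave vector has a component $q$ along the magnetization and a component $k$ across it. The spectrum is \cite{HP}
\begin{equation}
W^2(k,q)=x\left(x+\rho\,\frac{k^2}{y}\right),\qquad y=k^2+q^2,\quad x=1+y .
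\label{W}
\end{equation}
At threshold a mode of frequency $\omega$ contributes to $n_{\rm hp}$ in proportion to
\begin{equation}
g(\omega)=\frac1{\omega-1}-\frac1\omega=\frac{1+1/\omega}{\omega^2-1},
\end{equation}
which is decreasing for $\omega>1$. Thus $n_{\rm hp}=n_{\rm ex}F_\infty$, where
\begin{equation}
F_\infty=\frac2\pi\int_0^\infty\! dq\int_0^\infty\! k\,dk\;g(W).
\label{Finf}
\end{equation}

This integral has close elementary bounds. Let $K=y^{1/2}$ and $u=q/K$. If $W$ is replaced by $x+b(1-u^2)$, the integral over $K$ gives $\sqrt{1+b(1-u^2)}-\sqrt{b(1-u^2)}$. The integral over $0<u<1$ then gives
\begin{equation}
\Phi(b)=\frac12+\frac{1+b}{2\sqrt b}\arctan\sqrt b-\frac\pi4\sqrt b .
\end{equation}
For the true spectrum,
\[
W-x=\frac{\rho(1-u^2)}{1+\sqrt{1+\rho(1-u^2)/x}},
\]
and the denominator lies between $2$ and $1+\sqrt{1+\rho}$. Hence
\begin{equation}
\Phi(\rho/2)\le F_\infty\le\Phi\big(\sqrt{1+\rho}-1\big).
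\label{bulk}
\end{equation}
Equation (\ref{nex}) is recovered only at $\rho\to0$.

At low fields the dependence on the gap changes. We have $W^2-1\ge K^2[K^2+\rho(1-u^2)]$. After the substitution $K=\sqrt\rho\,\kappa$, the function $\rho^2g(W)$ tends to $[\kappa^2(\kappa^2+1-u^2)]^{-1}$ as $\rho\to\infty$ and never exceeds twice this limit. Dominated convergence gives $\sqrt\rho\,F_\infty\to\pi/2$, that is,
\begin{equation}
n_{\rm hp}\simeq\frac{k_BT\,\omega_H}{8\hbar D^{3/2}\omega_M^{1/2}},\qquad \omega_H\ll\omega_M .
\label{lowfield}
\end{equation}

Since $W\ge x$, Eq.~(\ref{error}) gives $n_{\rm hp}-n_c\le n_{\rm ex}|\zeta(\frac12)|\sqrt{\alpha/4\pi}$.

For YIG we use the parameters of Ref.~\cite{BS}: $D=0.092$ cm$^2$/s, $M_s=139$ G, $\omega_M=2\pi\times4.9$ GHz, $\omega_H=2\pi\times2.5$ GHz and $T=300$ K. Then $\rho=1.96$, $l=24.2$ nm and $n_{\rm ex}=1.40\times10^{19}$ cm$^{-3}$. Equation (\ref{bulk}) gives $0.502<F_\infty<0.547$, and the quantum correction is below $0.009\,n_{\rm ex}$. Thus $6.9\times10^{18}<n_c<7.7\times10^{18}$ cm$^{-3}$.

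\subsection{BEC in an antiferromagnet}

The smallness of the quantum correction is not universal. Consider one branch $\varepsilon=(\varepsilon_0^2+\hbar^2c^2k^2)^{1/2}$, and put $p=\hbar ck/k_BT$ in dimensional units. The bracket in Eq.~(\ref{nc}), divided by $\alpha$, tends to $1/[4\sinh^2(p/2)]$ as $\alpha\to0$. For $\alpha\le1$ it is bounded by $2/p^2$ and decays exponentially at large $p$, uniformly in $\alpha$. Therefore
\begin{equation}
n_c\simeq\frac{\varepsilon_0(k_BT)^2}{2\pi^2(\hbar c)^3}\int_0^\infty\frac{p^2\,dp}{4\sinh^2(p/2)}=\frac{\varepsilon_0(k_BT)^2}{6(\hbar c)^3}.
\label{AF}
\end{equation}
This is the one-branch form of the known threshold of a relativistic Bose gas \cite{HW}. It exceeds the estimate of Ref.~\cite{BS} by $\pi^2/3$, and for hematite it gives $2.9\times10^{17}$ in place of $0.89\times10^{17}$ cm$^{-3}$.

The integrand is less than one. Hence a fraction of at least $1-3/\pi^2\approx0.7$ of the pumped magnons occupies states with $\varepsilon>k_BT$, whose population is below one.

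\section{BEC in a ferromagnetic film}

Now consider an infinite film of thickness $\tau$, magnetized along its normal $z$, with unpinned surface spins. Put $t=\tau/l$. For a given in-plane wave vector, introduce two operators on $0<z<t$:
\begin{equation}
A=1+k^2-\partial_z^2,\qquad (P\psi)(z)=\frac k2\int_0^te^{-k|z-z'|}\psi(z')\,dz' .
\end{equation}
The boundary condition for $A$ is $\psi'=0$, and $0\le P\le1$. The magnetization component along ${\bf k}$ has stiffness $A+\rho P$, and the other transverse component has stiffness $A$ \cite{KalSlav}. The squared frequencies $\omega_0^2(k)\le\omega_1^2(k)\le\dots$ are therefore the eigenvalues of
\begin{equation}
\Omega^2=A^{1/2}(A+\rho P)A^{1/2}.
\end{equation}
The bottom of the spectrum is $\omega_0(0)=1$. The density per unit volume is $n_{\rm hp}=n_{\rm ex}F$, with
\begin{equation}
F=\frac2t\int_0^\infty k\,dk\sum_{j\ge0}g(\omega_j(k)).
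\label{F}
\end{equation}

The eigenfunctions of $A$ are $(\eta_j/t)^{1/2}\cos q_jz$, where $q_j=\pi j/t$, $\eta_0=1$ and $\eta_j=2$ for $j\ge1$. We write $x_j$, $y_j$, $W_j$ for the quantities (\ref{W}) at $q=q_j$. Since $\Omega^2\ge A^2$, the min-max principle gives $\omega_j\ge x_j$. In Eq.~(\ref{error}) we keep the term $j=0$ and bound the remaining decreasing terms by an integral. This gives
\begin{equation}
F-|\zeta(\tfrac12)|\sqrt{\frac{\alpha}{4\pi}}-\frac{\alpha}{2t}\le\frac{n_c}{n_{\rm ex}}\le F .
\label{quantum}
\end{equation}
It remains to find $F$.

\subsection{Exact critical density}

The kernel of $P/k^2$ is the Green function $G$ of $k^2-\partial_z^2$ with the conditions $\psi'(0)=k\psi(0)$ and $\psi'(t)=-k\psi(t)$. Thus
\begin{equation}
\langle\psi,G^{-1}\psi\rangle=\|\psi'\|^2+k^2\|\psi\|^2+k\left(|\psi(0)|^2+|\psi(t)|^2\right).
\label{Robin}
\end{equation}
Even $j$ (upper signs below) and odd $j$ (lower signs) do not mix. In each sector the boundary term is $2k|\psi(0)|^2$ and has rank one. We invert by the Sherman-Morrison formula, using the partial-fraction expansions of $\coth$ and $\tanh$:
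\begin{equation}
\sum_{j\in\pm}\frac{\eta_j}{t\,y_j}=\frac1{2k}\,\frac{1\pm e^{-kt}}{1\mp e^{-kt}} .
\label{coth}
\end{equation}
The result is the matrix of Kalinikos and Slavin \cite{KalSlav},
\begin{equation}
P_{ij}=\frac{k^2}{y_j}\,\delta_{ij}-\frac{k^3(1\mp e^{-kt})}{t}\,\frac{\sqrt{\eta_i\eta_j}}{y_iy_j}.
\end{equation}
In each sector, therefore,
\begin{equation}
(\Omega^2)_{ij}=W_j^2\delta_{ij}-w_iw_j,\qquad w_j^2=\rho k^3(1\mp e^{-kt})\frac{\eta_jx_j}{t\,y_j^2}.
\end{equation}
All of the hybridization is contained in two scalar functions,
\begin{equation}
\Delta_\pm(\lambda)=1-\sum_{j\in\pm}\frac{w_j^2}{W_j^2-\lambda}.
\end{equation}
Indeed, the same inversion formula shows that
\begin{equation}
r(\lambda)\equiv\sum_j\left[\frac1{\omega_j^2-\lambda}-\frac1{W_j^2-\lambda}\right]
=\sum_\pm\frac1{\Delta_\pm(\lambda)}\sum_{j\in\pm}\frac{w_j^2}{(W_j^2-\lambda)^2}.
\label{r}
\end{equation}
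We now apply the elementary identity
\[
g(\omega)=\frac2{\omega^2-1}-\frac2\pi\int_0^\infty\frac{d\nu}{(1+\nu^2)(\omega^2+\nu^2)}
\]
to each $\omega_j$ and $W_j$, and obtain
\begin{equation}
\begin{split}
F&=\frac2t\int_0^\infty k\,dk\Big[\sum_{j\ge0}g(W_j)+\delta(k)\Big],\\
\delta(k)&=2r(1)-\frac2\pi\int_0^\infty\frac{r(-\nu^2)\,d\nu}{1+\nu^2}.
\end{split}
\label{exact}
\end{equation}
This formula holds for every $\rho>0$ and $t>0$. It does not require solving for any eigenfrequency.

\subsection{Finiteness and the thick film}

We shall show that for all $\rho>0$ and $t>0$
\begin{equation}
-\frac{C}{t}\le F-F_\infty\le\frac{C+2}{t}+\frac{2\pi}{\sqrt\rho\,t^2},
\qquad C=\frac{4\pi}{3\sqrt3\,\rho^{1/3}} .
\label{thick}
\end{equation}
In particular, the threshold is always finite.

Consider first the sum over $W_j$. At fixed $k$, the function $W^2=(1+y)^2+\rho k^2(1+1/y)$ is convex in $y$. The set of $q\ge0$ on which $g(W)$ exceeds a given level is therefore an interval. The number of points $q_j$ in this interval differs from $t/\pi$ times its length by at most one. Integration over the level gives
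\begin{equation}
\Big|\sum_jg(W_j)-\frac t\pi\int_0^\infty g(W)\,dq\Big|\le\max_qg(W)\le\frac{2}{\sqrt{8\rho}\,k+k^4}.
\label{diag}
\end{equation}
The last step uses $W^2-1\ge2y+\rho k^2/y+y^2\ge\sqrt{8\rho}\,k+k^4$. The integral of the right-hand side with the weight $2k\,dk$ equals $C$.

Consider next $\delta(k)$. For $\lambda\le1$ we have $W_j^2-\lambda>\rho k^2x_j/y_j$. Together with Eq.~(\ref{coth}) this gives
\begin{equation}
\Delta_\pm(\lambda)>\tfrac12\,(1\mp e^{-kt}).
\end{equation}
By Eq.~(\ref{r}), $r(\lambda)$ is then positive and increasing for $\lambda\le1$. It follows that $0<\delta\le2r(1)$. Moreover, $y(W^2-1)=y^2(2+y)+\rho k^2x\ge x(y^2+\rho k^2)$ and $x\ge1$, so that
\begin{equation}
\delta\le\frac{4\rho k^3}{t}\sum_{j\ge0}\frac{\eta_j}{(y_j^2+\rho k^2)^2}
\le\frac{4\rho}{t\,k(k^2+\rho)^2}+\frac{8\rho k^3}{\pi}\int_0^\infty\frac{dq}{(y^2+\rho k^2)^2}.
\label{delta}
\end{equation}
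Integrate this with the weight $2k\,dk$. The first term gives $2\pi/(\sqrt\rho\,t)$. In the polar coordinates $k=K\sin\xi$, $q=K\cos\xi$, the second gives
\[
\frac{16\rho}{\pi}\int_0^{\pi/2}\!\sin^4\xi\,d\xi\int_0^\infty\frac{K\,dK}{(K^2+\rho\sin^2\xi)^2}=2 .
\]
This proves Eq.~(\ref{thick}).

The same estimates determine the leading correction. Let $t\to\infty$ at fixed $k$. By the Euler-Maclaurin formula, the difference in Eq.~(\ref{diag}) tends to $\frac12g(W(k,0))$. The sums in $\Delta_\pm$ are Riemann sums, and both functions tend to
\[
\Delta_\infty(\lambda)=1-\frac{\rho k^3}{\pi}\int_0^\infty\frac{x\,dq}{y^2(W^2-\lambda)} .
\]
Thus $\delta\to\delta_\infty$, given by Eq.~(\ref{exact}) with $r=-2\partial_\lambda\ln\Delta_\infty$. Equations (\ref{diag}) and (\ref{delta}) provide integrable majorants for $t\ge1$. Hence
\begin{equation}
F=F_\infty+\frac st+o\!\left(\frac1t\right),\qquad
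s=\int_0^\infty\!k\,dk\,\big[g(W(k,0))+2\delta_\infty\big]\ge\frac12\ln\!\Big(1+\frac2\rho\Big).
\label{surface}
\end{equation}
The inequality follows from $W(k,0)\le1+k^2+\rho/2$. A thick film therefore approaches the dipolar bulk value from above.

\subsection{Thin film}

Put $v=\rho t/4$ and $\beta=t(1+\rho/8)$. For $t^2\le2/\rho$ we shall show that
\begin{equation}
-2\ln v<tF\le\frac{(1+\beta v)(\pi v-2\ln v)}{1+v^2}+\frac{t^2}6 .
\label{thin}
\end{equation}

A uniform trial function gives $\omega_0^2\le x_0(x_0+\rho f)$, where $f=P_{00}=1-(1-e^{-kt})/kt\le kt/2$. Hence $\omega_0\le1+k^2+vk$. The lower bound follows from
\[
\int_0^\infty2k\,g(1+k^2+vk)\,dk=-2\ln v+v\int_0^\infty\frac{dk}{1+vk+k^2}.
\]

For the upper bound, the modes $j\ge1$ contribute to $tF$ at most
\[
\sum_{j\ge1}\ln(1+q_j^{-2})=\ln\frac{\sinh t}{t}\le\frac{t^2}6,
\]
because $\omega_j\ge x_j$. The lowest mode satisfies
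\[
\omega_0^2=\min_\psi\frac{\langle\psi,(A+\rho P)\psi\rangle}{\langle\psi,A^{-1}\psi\rangle}\ge x_0(x_0+\Lambda),
\]
where $\Lambda$ is the lowest eigenvalue of $-\partial_z^2+\rho P$.

To bound $\Lambda$, let $\|\psi\|=1$ and $\|\psi'\|=p$. Integrating the derivative of $(2z/t-1)|\psi|^2$ gives $|\psi(0)|^2+|\psi(t)|^2\le2/t+2p$. By Eq.~(\ref{Robin}), $\langle G^{-1}\rangle\le2(p^2+k^2+k/t)$. The Cauchy-Schwarz inequality $\langle G\rangle\langle G^{-1}\rangle\ge1$ now yields
\[
\Lambda\ge\min_p\left[p^2+\frac{\rho k^2}{2(p^2+k^2+k/t)}\right]=\frac{\rho kt}{2(1+kt)} .
\]
The minimum is at $p=0$ because the bracket increases with $p^2$ when $\rho t^2\le2$.

Since $\sqrt{x_0(x_0+\Lambda)}-x_0\ge\Lambda/(2+\Lambda/2)$, we obtain $\omega_0\ge1+k^2+vk/(1+\beta k)$. Therefore
\[
2k\,g(\omega_0)\le\frac{2}{[k+v/(1+\beta k)](1+k^2)}\le\frac{2(1+\beta v)}{(k+v)(1+k^2)} .
\]
Integration over $k$ completes the proof of Eq.~(\ref{thin}).

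In dimensional form, the high-population density per unit area at $t\to0$ is
\begin{equation}
\frac{N_p}{A_s}=\frac{k_BT}{4\pi\hbar D}\left[\ln\frac{\omega_H}{\Delta\omega_d}+O(t)\right],
\qquad \Delta\omega_d=\frac{\omega_M^2\tau^2}{16D}.
\label{gap}
\end{equation}
The divergence behind Eq.~(\ref{BSfilm}) thus appears only when the dipolar term is dropped. The logarithm is cut off by an intrinsic frequency, independent of the lateral size. For a 10 nm YIG film it is $\Delta\omega_d\approx2\pi\times100$ MHz.

\subsection{Critical angle}

Following Ref.~\cite{BS}, we express the density as an angle, $\theta_c=(2\hbar\gamma n_c/M_s)^{1/2}$. This angle measures the number of pumped magnons and does not imply coherent precession below threshold. Table~\ref{tab} follows by substituting the YIG parameters into Eqs.~(\ref{bulk}), (\ref{quantum}), (\ref{thick}) and (\ref{thin}).

\begin{table}[h]
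\caption{Bounds for YIG at 2.5 GHz and 300 K, rounded outward. The last column uses Eq.~(\ref{BSfilm}) with $\Delta\omega=2\pi\times1$ Hz.}
\label{tab}
\begin{tabular}{cccc}
\hline\hline
$\tau$ & $n_c/n_{\rm ex}$ & $\theta_c$ & single-mode estimate\\
\hline
10 nm & 7.7--10 & $9.7^\circ$--$11.1^\circ$ & $25^\circ$\\
1 $\mu$m & 0.44--0.65 & $2.3^\circ$--$2.9^\circ$ & $2.5^\circ$\\
6 $\mu$m & 0.48--0.57 & $2.4^\circ$--$2.7^\circ$ & $1.0^\circ$\\
$\infty$ & 0.49--0.55 & $2.4^\circ$--$2.6^\circ$ & $0$\\
\hline\hline
\end{tabular}
\end{table}

The agreement at $1\,\mu$m is a coincidence, since that film is already close to the bulk limit. The angle also depends on frequency. For $\tau=6\,\mu$m and 9.26 GHz, the conditions of Ref.~\cite{droplet}, the same bounds with pure YIG parameters give $3.9^\circ<\theta_c<4.1^\circ$. The value $2.5^\circ$ should therefore not be carried over to that frequency.

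\subsection{Tilted magnetization}

Let the magnetization make an angle $\vartheta\le\pi/2$ with the normal. We show that $n_c$ is infinite at every thickness if $\vartheta>\pi/4$, and finite in sufficiently thin films if $\vartheta<\pi/4$.

Let $m_1$ and $m_2$ be the transverse amplitudes in the plane of tilt and normal to it, and let $\varphi$ be the azimuth of ${\bf k}$ from that plane. The components along ${\bf k}$ and $z$ are
\[
m_\parallel=m_1\cos\vartheta\cos\varphi+m_2\sin\varphi,\qquad m_z=-m_1\sin\vartheta .
\]
The frequencies solve $E_{\bf k}m=\omega\sigma_ym$, where $\sigma_y$ is the Pauli matrix and $E_{\bf k}=E_0+k^2+V$. Here $E_0={\rm diag}(\omega_*^2,1)-\partial_z^2$, $\omega_*^2=1+\rho\sin^2\vartheta$, and
\[
\langle m,Vm\rangle=\rho\left[\langle m_\parallel,Pm_\parallel\rangle-\langle m_z,Pm_z\rangle+2\,{\rm Re}\langle m_\parallel,Qm_z\rangle\right].
\]
The kernel of $Q$ is $\frac i2k\,{\rm sgn}(z-z')e^{-k|z-z'|}$. Both kernels are bounded by $k/2$, so $\|V\|\le\rho kt$. The lowest frequency $\omega_0({\bf k})$ is the largest $\omega$ for which $E_{\bf k}-\omega\sigma_y\ge0$. At $k=0$ it equals $\omega_*$, with the uniform eigenvector $e\propto(1,i\omega_*)$. For normalized $e$,
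\begin{equation}
\langle e,Ve\rangle=\frac{\rho f}{1+\omega_*^2}\left[\cos2\vartheta\,\cos^2\varphi+(\omega_*^2-\sin^2\vartheta)\sin^2\varphi\right].
\label{tilt}
\end{equation}

If $\vartheta>\pi/4$, this is negative at $\varphi=0$ and linear in small $k$. The continuous function $\omega_0({\bf k})\ge1+k^2$ then attains its minimum at some ${\bf k}_0\ne0$. Take the eigenvector at ${\bf k}_0$ as a trial function. Its quotient $\langle E_{\bf k}\rangle/\langle\sigma_y\rangle$ is smooth near ${\bf k}_0$, bounds $\omega_0({\bf k})$ from above, and is minimal at ${\bf k}_0$. Hence $\omega_0({\bf k})-\omega_0({\bf k}_0)=O(|{\bf k}-{\bf k}_0|^2)$, and the integral (\ref{nc}) diverges.

If $\vartheta<\pi/4$, expression (\ref{tilt}) is at least $c_0f$ with some $c_0>0$ independent of $t$ and $\varphi$. For $t\le2$, the operator $E_0-\omega_*\sigma_y$ vanishes on $e$ and is at least $2$ on its orthogonal complement. Decomposing a vector into these two parts gives
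\[
E_0-\omega_*\sigma_y+V\ge\langle e,Ve\rangle-4\|V\|^2 .
\]
Now use $f\ge kt/2-(kt)^2/6$ and $\sigma_y\le1$. For small enough $t$ we find $\omega_0\ge\omega_*+c_0kt/2+k^2/2$ at all ${\bf k}$. The other branches obey $\omega_j\ge x_j$, because $E_{\bf k}\ge A$, and so stay away from $\omega_*$ when $t$ is small. The integral (\ref{nc}) converges.

\section{BEC stability}

Above threshold the condensate must be stable against the magnon interaction. In Ref.~\cite{BS} this was examined through the four- and six-magnon terms. For the perpendicular film without crystal anisotropy, all orders can be treated together.

We keep the part of the classical micromagnetic energy that conserves $\int(1-m_z)$, where ${\bf m}$ is now the unit magnetization. This part is the average of the energy over uniform spin rotations about $z$. The approximation is of first order in $\rho$ and places no restriction on the amplitude. With periodic lateral boundary conditions and $\mu$ in units of $\hbar\omega_H$, the grand potential is
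\[
{\cal F}=\tfrac12\|\nabla{\bf m}\|^2+\tfrac\rho2\langle m_z,(1-P)m_z\rangle+\tfrac\rho4\langle{\bf m}_\perp,P{\bf m}_\perp\rangle-(1+\rho-\mu)\int m_z .
\]
Here $P$ acts on each lateral Fourier component and vanishes at $k=0$. Put $\mu=1+\rho(1-\cos\theta)$, which is the known nonlinear frequency of uniform precession (see, e.g., \cite{droplet}). Up to a constant,
\begin{equation}
{\cal F}=\tfrac12\|\nabla{\bf m}\|^2+\tfrac\rho2\big\langle m_z-\cos\theta,(1-P)(m_z-\cos\theta)\big\rangle+\tfrac\rho4\langle{\bf m}_\perp,P{\bf m}_\perp\rangle .
\label{squares}
\end{equation}
Each term is nonnegative, and all three vanish only for uniform ${\bf m}$ with $m_z=\cos\theta$. The uniform condensate is thus the absolute minimum at fixed magnon number, for every thickness and every angle.

Expanding Eq.~(\ref{squares}) in the azimuthal and polar deviations shows that the squared excitation frequencies are the eigenvalues of
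\[
\left(Y+\tfrac\rho2P\right)\left(Y+\tfrac\rho2\cos^2\theta\,P+\rho\sin^2\theta\,(1-P)\right),\qquad Y=k^2-\partial_z^2 .
\]
Both factors are positive for $k>0$. For $0<\theta<\pi$, first-order perturbation theory at $k\to0$ gives the Goldstone frequency $\frac12\omega_M\sin\theta\,(k\tau)^{1/2}$ in dimensional units. The azimuthal stiffness is linear in $k$, so harmonic thermal fluctuations of the phase converge at long wavelengths. The same two features occur in the dipolar XY model \cite{Peter}.

\section{Discussion}

We have replaced the estimates (\ref{nex}) and (\ref{BSfilm}) by a single expression for the complete dipole-exchange spectrum. The main results are as follows.

1. An infinite perpendicularly magnetized film has a finite condensation threshold at every thickness. It is given by Eq.~(\ref{exact}), up to the quantum correction bounded in Eq.~(\ref{quantum}).

2. In thin films the undetermined gap is $\omega_M^2\tau^2/16D$. In thick films the threshold approaches the dipolar bulk value with an error of order $1/\tau$. At low fields this value is proportional to $\omega_H$ instead of $\omega_H^{1/2}$.

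3. In the thin-film limit, a tilt of $45^\circ$ separates finite from infinite thresholds. This reconciles item 1 with the divergence known for in-plane films \cite{Volovik,LSP}.

4. The high-population approximation is accurate to better than two percent for the YIG cases in Table~\ref{tab}. It does not describe every BEC, and for hematite it misses a factor $\pi^2/3$.

5. For the number-conserving interaction, the uniform condensate in the perpendicular film is energetically stable to all orders in its amplitude.

Items 1--4 are exact within the continuum ideal-gas model, with unpinned surface spins in the film. We have not proved that the threshold is unchanged by the magnon interaction. As a rough guide, the pumped magnons shift the frequencies by about $\omega_M\theta_c^2/2$. This is $10^{-3}\omega_M$ in micrometre films, but it is comparable to $\Delta\omega_d$ at 10 nm, where corrections should be expected. Recent rigorous results for interacting quantum spins concern finite-range exchange \cite{OAI} and do not cover the dipolar film. Surface pinning and processes that change the magnon number are also outside the present treatment.

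The predictions can be tested by measuring the threshold in a series of films. At a fixed frequency it should fall as $\tau^{-1}\ln(1/\tau)$ in thin films and level off in thick ones, with no dependence on the lateral size of a large sample.

\end{document}
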